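\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}
\def\n{\mathfrak{n}}
\def\u{\mathfrak{u}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\sp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\W{\mathfrak{W}}
\def\K{\mathcal{K}}
\def\SO{\mathbf{SO}}
\def\SU{\mathbf{SU}}
\def\U{\mathbf{U}}
\def\Sp{\mathbf{Sp}}
\def\Spin{\mathbf{Spin}}
\def\G{\mathbf{G}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\o{\omega}
\def\f{\varphi}
\def\L{\Lambda}
\def\End{\mathrm{End}\,}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\ad{\mathrm{ad}\,}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\def\tr{\mathrm{tr}}
\def\hF{\widehat F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\proof{\noindent\textbf{Proof:}\quad}
\def\qed{\hfill$\Box$\par\medskip}
\def\pfill{\par\medskip\noindent}
\newtheorem{Lemma}{Lemma}[section]
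\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\begin{document}
\title{A Weitzenb\"ock Machine for Arbitrary Structure Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Semmelmann and Weingart classified the Weitzenb\"ock formulas on irreducible
 bundles for the holonomy groups $\SO(n)$, $\U(n)$, $\SU(n)$, $\G_2$ and
 $\Spin(7)$. We extend their two classifications to every compact connected
 structure group, every tangent representation and every pair of associated
 bundles, with explicit coefficients for all highest weights. For every
 Riemannian holonomy group we then determine the formulas whose curvature term
 depends only on the Ricci tensor, and those whose curvature term vanishes.
 The Weyl curvature drops out for a non--trivial reason only on bundles of
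 level at most two. In generic holonomy the only formulas without curvature
 term are $d^2=0$ and its adjoint.
\end{abstract}

\tableofcontents

\section{Introduction}

Weitzenb\"ock formulas express combinations of squares of first order
differential operators through curvature alone. They are the algebraic input
of many vanishing theorems and eigenvalue estimates. To apply them on a given
bundle one has to answer two questions. Which combinations of squares of
generalized gradients reduce to a curvature term? And for which of these does
the curvature term involve only the part of the curvature that is under
control, which usually means the Ricci tensor?

Semmelmann and Weingart \cite{SW} answer the first question for irreducible
bundles and the holonomy groups $\SO(n)$, $\U(n)$, $\SU(n)$, $\G_2$ and
$\Spin(7)$. If $T$ is the holonomy representation and $V$ defines the bundle,
they identify the Weitzenb\"ock formulas with the invariant endomorphisms of
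$T\otimes V$, and the pure curvature formulas with the $(-1)$--eigenspace of an
involution $\tau$, the twist. They construct a basis of this eigenspace and
they compute the matrix of $\tau$. Their method uses that $T\otimes V$ is
multiplicity free and that $T\otimes T$ has very few summands. In this article
we answer the first question without any such hypothesis, and we answer the
second question for all Riemannian holonomy groups.

\pfill
Let $G$ be a compact connected group acting orthogonally on $T$, and let
$V_\l$, $V_\mu$ be irreducible representations. To an equivariant map
$F:T\otimes V_\l\to T\otimes V_\mu$ we attach its matrix coefficient between
the two highest weight vectors. This is an endomorphism $\f$ of $T$, which we
call the symbol of $F$. It determines $F$, it is subject to one linear
condition for each simple root, and the twist acts on it by transposition
(Theorem \ref{class}). The pure curvature formulas thus correspond to the
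skew symbols. Theorem \ref{coeff} recovers the coefficients of the generalized
gradients from $\f$ by a finite sum over paths in the weights of $T$, all of
whose denominators are positive. Theorem \ref{twist} gives the inverse
transformation and with it the matrix of $\tau$. These results cover symmetric
and reducible holonomies, $G$--structures with torsion, and mixed formulas
between two different bundles.

The answer to the second question is governed by the level
$\ell(\l)=\ip\l{\theta^\vee}$, where $\theta$ is the highest root. Suppose for
simplicity that the holonomy algebra $\g$ is simple and admits non--zero
Ricci--flat curvature tensors. Formulas whose symbol is orthogonal to $\g$ have
no curvature term, as observed in \cite{SW}. We prove that on $V_\l$ there is a
further formula independent of the Weyl tensor if and only if $\l$ is a
fundamental weight of level one or the sum of two different such weights. It
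is then unique up to scale and formulas of the first kind. A mixed formula with
symbol in $\g$ is independent of the Weyl tensor if and only if both bundles
have level at most two (Theorem \ref{weyl} and Corollary \ref{list}). Finally
Theorem \ref{bochner} lists, in every holonomy, all formulas whose curvature
term vanishes altogether.

\pfill
The first general Weitzenb\"ock formula for generalized gradients is due to
Gauduchon \cite{G}. For $\SO(n)$ Branson \cite{Br} showed that $N$ gradients
satisfy $\lfloor N/2\rfloor$ independent formulas, see also \cite{CGH}. Homma
constructed the formulas in Riemannian, K\"ahler, hyperk\"ahler and
quaternionic K\"ahler geometry \cite{H04,H05,H06a,H06b}. Together with
\cite{SW} this settles the first question for irreducible bundles and the
groups of Berger's list. We know of no earlier classification beyond that
list. For the second question many individual formulas are known, for instance
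on the Rarita--Schwinger bundle \cite{BH} and on forms in quaternionic K\"ahler
geometry \cite{H06b}. Homma and Semmelmann \cite[Section 2.2]{HS} note that
roughly half of the quaternionic formulas involve the hyperk\"ahler part of the
curvature. We have not found an exact count or a proof of completeness in the
literature.

Our tools from representation theory are known. The description of
intertwiners by leading terms is due to Parthasarathy, Ranga Rao and
Varadarajan \cite{PRV}. The path sum for the projection onto highest weight
vectors is Khoroshkin's formula for the extremal projector \cite{Kh}, which
rests on \cite{ABRR}; see Hartwig \cite{Ha} for a recent account. For generic
$\l$ the twist is closely related to the exchange matrices of Etingof and
Varchenko \cite{EV}. In general our coefficients are sums and not products, and
for the groups treated in \cite{SW} the matrices given there are more compact.

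\section{The Structure Group and its Representations}

Throughout, $G$ is a compact connected Lie group with an orthogonal
representation $T_\R$ with finite kernel. We write $T$ for its
complexification, $(\,,)$ for the bilinear scalar product on $T$, and
$\g\subset\so\,T$ for the complexified Lie algebra. The invariant form
$\ip XY=\frac12\tr_T(XY)$ identifies a Cartan subalgebra $\t\subset\g$ with its
dual and is positive definite on the real span of the weights. Fix a
decomposition $\g=\n_-\oplus\t\oplus\n_+$ and let $\rho$ be the half sum of the
positive roots. For $\alpha>0$ choose root vectors $e_\alpha\in\n_+$ and
$f_\alpha\in\n_-$ that are adjoint to each other in unitary representations and
satisfy $\ip{e_\alpha}{f_\alpha}=1$, so that $[e_\alpha,f_\alpha]=\alpha$. For a
simple root $\alpha_i$ we write $e_i$, $f_i$. The Dynkin labels of a weight are
$\l_i=\ip\l{\alpha_i^\vee}$, and the fundamental weights $\o_i$ are taken
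orthogonal to the center.

All representations are finite dimensional and unitary, and $U[\e]$ denotes a
weight space of $U$. Let $v_\l$ be a unit highest weight vector of the
irreducible representation $V_\l$ and let $v_\l^*$ be the dual linear form. The
maps
$$
 \iota_\l:\;U\longrightarrow U\otimes V_\l,\quad u\longmapsto u\otimes v_\l,
 \qquad\qquad
 L_\l\;=\;\id\otimes v_\l^*:\;U\otimes V_\l\longrightarrow U
$$
are adjoint. The first commutes with $\n_+$, the second with $\n_-$.

\begin{Lemma}[Leading Terms \cite{PRV}]\label{prv}\hfill\break
 For dominant $\l$ and $\nu$ the map $L_\l$ identifies the space of highest
 weight vectors of weight $\nu$ in $U\otimes V_\l$, and hence
 $\Hom_G(V_\nu,U\otimes V_\l)$, with
 $$
  U^\l_\nu\;:=\;\{\;u\in U[\nu-\l]\;|\;\;e_i^{\l_i+1}u=0
  \textrm{ for all }i\;\}\ .
 $$
\end{Lemma}

\proof
An $\n_+$--invariant vector in $U\otimes V_\l$ is an $\n_+$--homomorphism
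$V_\l^*\to U$. As an $\n_+$--module $V_\l^*$ is generated by $v_\l^*$, with
defining relations $e_i^{\l_i+1}v_\l^*=0$.
\qed

A {\em path} is a sequence $a=(\gamma_1,\ldots,\gamma_k)$ of $k=|a|\geq0$
positive roots. We put $\beta_j=\gamma_1+\ldots+\gamma_j$ and
$$
 e_a=e_{\gamma_k}\cdots e_{\gamma_1},\qquad
 f_a=f_{\gamma_k}\cdots f_{\gamma_1},\qquad
 e_a^*=f_{\gamma_1}\cdots f_{\gamma_k},\qquad
 f_a^*=e_{\gamma_1}\cdots e_{\gamma_k}\ .
$$
Only finitely many paths act non--trivially on a given representation. For a
dominant weight $\nu$ let $c_\nu(\beta)=\ip{\nu+\rho}\beta+\frac12|\beta|^2$.
This number is positive whenever $\beta$ is a non--empty sum of positive roots.
Define
\begin{equation}\label{weights}
 w^+_\nu(a)\;:=\;\prod_{j=1}^k\frac{-1}{c_\nu(\beta_j)}\ ,
 \qquad\qquad
 w^-_\nu(a)\;:=\;\prod_{j=1}^k\frac{-1}{c_\nu(-\beta_j)}\ ,
\end{equation}
with the convention that $w_\nu^-(a)=0$ unless all $c_\nu(-\beta_j)$ are
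negative. The next lemma is the finite dimensional form of the formulas in
\cite{Kh} and \cite[Sections 1.4 and 3]{Ha}. We include the proof because we
need it for all dominant weights, generic or not.

\begin{Lemma}[Path Sums for Projections]\label{proj}\hfill\break
 In a representation $U$ let $\pr_\nu$ be the orthogonal projection onto the
 isotypical component of $V_\nu$, and $\pi_\nu$ the orthogonal projection onto
 its highest weight vectors. Then
 $$
  \pi_\nu\;=\;\sum_aw^+_\nu(a)\,e_a^*e_a\quad\textrm{on }U[\nu],
  \qquad\qquad
  \pr_\nu\;=\;\sum_aw^-_\nu(a)\,f_a\,\pi_\nu\,f_a^*\quad\textrm{on }U\ .
 $$
\end{Lemma}

\proof
We may assume $U=V_\kappa$. The formula for the Casimir operator gives
\begin{equation}\label{cas}
 \sum_{\alpha>0}f_\alpha e_\alpha\;=\;c_\nu(\kappa-\nu)-c_\nu(\beta)
 \qquad\textrm{on }V_\kappa[\nu+\beta]\ .
\end{equation}
Consider on $V_\kappa[\nu]$ the operators
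$$
 A_k=\sum_{|a|=k}w^+_\nu(a)\,e_a^*e_a\ ,\qquad\qquad
 A_k'=\sum_{|a|=k}c_\nu(\beta_k)\,w^+_\nu(a)\,e_a^*e_a\ ,
$$
where $A'_0=0$. Summing over the last root of the path in $A'_{k+1}$ and using
(\ref{cas}) we find $A'_{k+1}=A'_k-c_\nu(\kappa-\nu)A_k$. Hence
$c_\nu(\kappa-\nu)\sum_kA_k=0$. If $V_\kappa[\nu]\neq0$ and $\kappa\neq\nu$, then
$c_\nu(\kappa-\nu)>0$ and so $\sum_k A_k=0$. If $\kappa=\nu$, only the empty path
contributes and the sum is the identity. This proves the first formula.

The second formula is trivial for $\kappa\neq\nu$. For $\kappa=\nu$ let $p_\beta$
be the projection onto $V_\nu[\nu-\beta]$, so that $p_0=\pi_\nu$. By (\ref{cas})
we have $\sum_\alpha f_\alpha\,p_{\beta-\alpha}\,e_\alpha=-c_\nu(-\beta)\,p_\beta$.
For $\beta\neq0$ the operator $\sum f_\alpha e_\alpha$ is positive definite on
$V_\nu[\nu-\beta]$, so $p_\beta=0$ unless $c_\nu(-\beta)<0$. Induction on the
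height of $\beta$ shows that $p_\beta$ is the sum of the terms
$w_\nu^-(a)f_a\pi_\nu f_a^*$ with $\beta_{|a|}=\beta$. Now sum over $\beta$.
\qed

\section{The Space $\W(V_\l,V_\mu)$ of Weitzenb\"ock Formulas}

\subsection{Weitzenb\"ock Formulas between Two Bundles}

Let $M$ be a manifold with a $G$--structure modelled on $T_\R$ and a
$G$--connection $\nabla$. We follow \cite[Section 3]{SW}, but allow source and
target to differ.

\begin{Definition}[Weitzenb\"ock Formulas]\hfill\break
 The space of Weitzenb\"ock formulas from $V$ to $V'$ is
 $$
  \W(V,V')\;:=\;\Hom_G(T\otimes V,\,T\otimes V')
  \;=\;\big(\,\End T\otimes\Hom(V,V')\,\big)^G\ .
 $$
 The twist $\tau$ is transposition in the factor $\End T$. We call $F$ a pure
 curvature formula if $\tau F=-F$.
\end{Definition}

\noindent
The space $\W(V,V')$ is additive in both arguments, so it suffices to study
$\W(V_\l,V_\mu)$. For $F=\sum A\otimes Y$ and $a,b\in T$ put
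$F_{a\otimes b}=\sum(a,Ab)\,Y$. With an orthonormal frame $\{t_i\}$ the
associated differential operator is
$F(\nabla^2)=\sum F_{t_i\otimes t_j}\nabla^2_{t_i,t_j}$. Its principal symbol
$F_{\xi\otimes\xi}$ vanishes identically if and only if $\tau F=-F$, and then
\begin{equation}\label{ricci}
 F(\nabla^2)\;=\;\tfrac12\sum_{i,j}F_{t_i\otimes t_j}
 \big(\,R_{t_i,t_j}-\nabla_{\mathrm{Tor}(t_i,t_j)}\,\big)\ .
\end{equation}
Lemma \ref{prv} identifies $T\otimes V_\l$ with
$\bigoplus_\nu T^\l_\nu\otimes V_\nu$. Thus $F$ is given by a family of linear
maps $F_\nu:T^\l_\nu\to T^\mu_\nu$, its {\em coefficients}, characterized by
\begin{equation}\label{fnu}
 L_\mu(Fu)\;=\;F_\nu(L_\l u)
\end{equation}
for all highest weight vectors $u\in T\otimes V_\l$ of weight $\nu$. Denote the
generalized gradients on $V_\l M$ by $D^\l_\nu=\pr_\nu\circ\nabla$. If $\nabla$ is
torsion free, then
$$
 F(\nabla^2)\;=\;-\nabla^*F\,\nabla\;=\;-\sum_\nu(D^\mu_\nu)^*\,F_\nu\,D^\l_\nu\ .
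$$
In general the same holds up to a first order term linear in the torsion. If
$\l=\mu$ and $T\otimes V_\l$ is multiplicity free, the $F_\nu$ are numbers and we
are in the setting of \cite{SW}.

\subsection{The Symbol}

We define the {\em symbol} of $F\in\W(V_\l,V_\mu)$ by
$$
 \sigma(F)\;:=\;L_\mu\circ F\circ\iota_\l\;\in\;\End T\ ,
 \qquad\textrm{that is}\qquad
 (a,\sigma(F)b)\;=\;v_\mu^*(F_{a\otimes b}\,v_\l)\ .
$$
The identity has symbol $\id_T$. The conformal weight operator $B$ of
\cite{G,SW} has symbol $\l\in\t\subset\End T$. For a subrepresentation
$\mathcal A\subset\End T$ we call $(\mathcal A\otimes\Hom(V_\l,V_\mu))^G$ the
Weitzenb\"ock class of $\mathcal A$. The eigenspaces of the classifying
endomorphism of \cite{SW} are such classes.

\begin{Theorem}[Classification of Weitzenb\"ock Formulas]\label{class}
 \hfill\break
 For all $G$, $T$, $\l$ and $\mu$ the symbol is an isomorphism from the
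 Weitzenb\"ock class of $\mathcal A$ onto
 $$
  \{\;\f\in\mathcal A[\l-\mu]\;|\;\;(\ad e_i)^{\mu_i+1}\f=0
  \textrm{ for all }i\;\}\ ,
 $$
 and $\sigma(\tau F)=\sigma(F)^t$. The pure curvature formulas correspond to
 $\mathcal A=\so\,T$.
\end{Theorem}

\proof
The class of $\mathcal A$ equals $\Hom_G(V_\l,\mathcal A\otimes V_\mu)$, and
$\sigma(F)$ is the leading term of the image of $v_\l$. Apply Lemma \ref{prv}.
Transposition acts on the factor $\End T$ only and so commutes with $\sigma$.
\qed

\section{A Matrix Presentation of the Twist}

To use Theorem \ref{class} we have to pass from symbols to coefficients and
back. Fix $\l$. For every dominant $\nu$ such that $\nu-\l$ is a weight of $T$,
and for $\f\in\End T$, put
\begin{equation}\label{S}
 S_\nu(\f)\;:=\;\sum_aw^+_\nu(a)\;e_a^*\,\f\,e_a\,\Big|_{T[\nu-\l]}\ ,
 \qquad\qquad P_\nu\;:=\;S_\nu(\id_T)\ .
\end{equation}
All operators here act on $T$. The number of terms is therefore bounded
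independently of $\l$, which enters only through the numbers (\ref{weights}).

\begin{Theorem}[Coefficients of a Weitzenb\"ock Formula]\label{coeff}
 \hfill\break
 The endomorphism $P_\nu$ of $T[\nu-\l]$ is hermitean and positive semidefinite
 with image $T^\l_\nu$, so it is invertible on $T^\l_\nu$. The formula
 $F\in\W(V_\l,V_\mu)$ with symbol $\f$ has the coefficients
 $$
  F_\nu\;=\;S_\nu(\f)\,P_\nu^{-1}\ .
 $$
\end{Theorem}

\proof
The operator $e_a^*$ commutes with $F$ and with $L_\mu$, and $e_a$ commutes with
$\iota_\l$. So the first formula of Lemma \ref{proj} gives, on $T[\nu-\l]$,
\begin{equation}\label{key}
 L_\mu\,F\,\pi_\nu\,\iota_\l
 \;=\;\sum_aw_\nu^+(a)\,e_a^*\,L_\mu F\iota_\l\,e_a\;=\;S_\nu(\f)\ .
\end{equation}
For $F=\id$ this reads $P_\nu=(L_\l\pi_\nu)(L_\l\pi_\nu)^*$. Hence $P_\nu$ is
positive semidefinite and has the same image $T_\nu^\l$ as $L_\l\pi_\nu$. By
(\ref{fnu}) the left hand side of (\ref{key}) equals $F_\nu P_\nu$.
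\qed

Theorems \ref{class} and \ref{coeff} turn any basis of the space of skew
symbols into an explicit basis of the pure curvature formulas. This is the
first classification. The second one starts from given coefficients. We extend
$F_\nu P_\nu$ by zero to the other weight spaces of $T$.

\begin{Theorem}[The Twist for an Arbitrary Structure Group]\label{twist}
 \hfill\break
 The formula $F\in\W(V_\l,V_\mu)$ with coefficients $F_\nu$ has the symbol
 \begin{equation}\label{inverse}
  \sigma(F)\;=\;\sum_\nu\sum_aw^-_\nu(a)\;f_a\,F_\nu P_\nu\,f_a^*\ .
 \end{equation}
 It is a pure curvature formula if and only if this endomorphism of $T$ is
 skew. The twist is given by
 $$
  (\tau F)_\kappa\;=\;\sum_\nu\sum_aw^-_\nu(a)\;
  S_\kappa\big(\,(f_a\,F_\nu P_\nu\,f_a^*)^t\,\big)\,P_\kappa^{-1}\ .
 $$
\end{Theorem}

\proof
Insert $\id=\sum_\nu\pr_\nu$ into $L_\mu F\iota_\l$ and use the second formula of
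Lemma \ref{proj}. Since $f_a$ commutes with $L_\mu F$ and $f_a^*$ with
$\iota_\l$, we obtain $\sum w_\nu^-(a)f_a(L_\mu F\pi_\nu\iota_\l)f_a^*$. The
bracket equals $F_\nu P_\nu$, which proves (\ref{inverse}). The remaining
statements follow from Theorems \ref{class} and \ref{coeff}.
\qed

Call $T$ {\em minuscule} if its weights $\e$ have multiplicity one and satisfy
$|\ip\e{\alpha^\vee}|\leq1$ for all roots $\alpha$. Examples are the tangent
representations of $\SO(2r)$, $\U(n)$, $\Sp(1)\Sp(n)$ and $\Spin(7)$, and the
isotropy representations of $\Spin(9)$, $\U(1)\Spin(10)$, $\U(1)\mathbf E_6$ and
$\Sp(1)\mathbf E_7$. Let $W_\l$ be the stabilizer of $\l$ in the Weyl group.

\begin{Corollary}[Minuscule Tangent Representations]\label{minus}\hfill\break
 Let $T$ be minuscule. The symbols of $\W(V_\l,V_\l)$ are the
 $W_\l$--invariant functions $\f$ on the weights of $T$, and the skew symbols are
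 the odd functions. The summand $V_{\l+\e}$ occurs in $T\otimes V_\l$ for every
 weight $\e$ with $\l+\e$ dominant, and
 \begin{equation}\label{chain}
  F_{\l+\e}\;=\;\frac{\sum w(\e_0,\ldots,\e_k)\,\f(\e_k)}{\sum w(\e_0,\ldots,\e_k)}\ ,
  \qquad
  w(\e_0,\ldots,\e_k)\;=\;\prod_{j=1}^k
  \frac{|\e_j-\e_{j-1}|^2}{2\,\ip{\l+\rho}{\e-\e_j}}\ .
 \end{equation}
 Both sums extend over all chains $\e=\e_0,\e_1,\ldots,\e_k$ of weights of $T$,
 with $k\geq0$, whose differences $\e_j-\e_{j-1}$ are positive roots.
\end{Corollary}

\proof
An endomorphism $\f$ of weight zero is diagonal, and $\f^t(\e)=\f(-\e)$. We have
$e_i^2=0=e_i\f e_i$ on $T$, so $(\ad e_i)^2\f=0$. Moreover $(\ad e_i)\f=0$ means
that $\f$ is invariant under the $i$--th simple reflection. The reflections
with $\l_i=0$ generate $W_\l$, which gives the first statement. The summands are
read off from Lemma \ref{prv}. If $\e'$ and $\e'+\alpha$ are weights, then
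$\ip{\e'}{\alpha^\vee}=-1$. So the two weights have the same length and
$f_\alpha e_\alpha=\frac12|\alpha|^2$ on $T[\e']$. In particular
$c_{\l+\e}(\e_j-\e)=\ip{\l+\rho}{\e_j-\e}$, and Theorem \ref{coeff} becomes
(\ref{chain}).
\qed

\section{The Curvature Terms}\label{curv}

\subsection{Curvature Tensors and Curvature Terms}

From now on $\nabla$ is the Levi--Civita connection and $G$ is the reduced
holonomy group or a finite cover of it. The curvature tensor is an element
$R=\sum R^{rs}X_r\otimes X_s$ of $\Sym^2\g$, with
$R_{a,b}=\sum R^{rs}(X_ra,b)X_s$. We also regard it as an endomorphism of $\g$.
Let $\K(\g)\subset\Sym^2\g$ be the space of tensors satisfying the first Bianchi
identity and let $\K_0(\g)$ be its Ricci--flat part. For a simple ideal
$\s\subset\g$ with highest root $\theta$ let $\s^{(2)}\subset\Sym^2\s$ be the
Cartan square. It is irreducible and generated by $f_\theta\otimes f_\theta$.

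We use the following classical description, see \cite{Al,Sa,Si}. Both $\K$ and
$\K_0$ are direct sums over the de Rham factors of $\g$. For an irreducible
holonomy algebra they are:
\begin{equation}\label{ktab}
 \hbox{\begin{tabular}{|l|l|l|}
  \hline
  $\g$ & $\K(\g)$ & $\K_0(\g)$ \\ \hline
  $\so_n$, $n\geq3$ & span of $X\otimes X$, $X=a\wedge b$
   & $\bigoplus_\s\s^{(2)}$; $0$ if $n=3$ \\
  $\u_n$ & span of $X\otimes X$, $X\in\mathfrak{gl}_n$ of rank $1$
   & $\su_n^{(2)}$; $0$ if $n=1$ \\
  $\su_n$, $\sp_n$, $\g_2$, $\spin_7$ & $\g^{(2)}$ & $\g^{(2)}$ \\
  $\sp_1\oplus\sp_n$, $n\geq2$ & $\C R_0\oplus\sp_n^{(2)}$ & $\sp_n^{(2)}$ \\
  all others & $\C R_0$ & $0$ \\ \hline
 \end{tabular}}
\end{equation}
Here $R_0$ is the $G$--invariant curvature tensor of the corresponding symmetric
space. We call $\s$ a {\em Weyl ideal} if $\s^{(2)}\subset\K_0(\g)$. In all cases
$\K_0(\g)$ is the sum of the Cartan squares of the Weyl ideals.

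Let $F=\sum A\otimes Y\in\W(V_\l,V_\mu)$ be a pure curvature formula with symbol
$\f\in\so\,T$. Write $\f_\g$ and $\f_\s$ for the orthogonal projections of $\f$
to $\g$ and $\s$. For $X\in\g$ put $\hF(X)=\sum\ip XA\,Y\in\Hom(V_\l,V_\mu)$. Then
\begin{equation}\label{equi}
 X'\hF(X)-\hF(X)X'\;=\;\hF([X',X])\ ,\qquad\qquad
 v_\mu^*(\hF(X)v_\l)\;=\;\ip X\f\ ,
\end{equation}
and by Theorem \ref{class} the map $\hF$ vanishes on an ideal $\s$ if and only if
$\f_\s=0$. Equation (\ref{ricci}) becomes
$$
 F(\nabla^2)\;=\;F(R)\;:=\;\sum R^{rs}\,\hF(X_r)\,X_s\ .
$$
So the curvature term depends on $\f_\g$ only. For $\l\neq\mu$ this is a multiple
of a root vector of weight $\l-\mu$. For $\l=\mu$ all curvature terms can be
expressed through the standard endomorphism $q(R)=\sum R^{rs}X_rX_s$:

\begin{Proposition}[Fundamental Weitzenb\"ock Formulas]\label{fund}
 \hfill\break
 On $V_\l$ the symbols in $\g$ form the span of the center of $\g$ and of the
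 $\o_i$ with $\l_i\neq0$. A central symbol $z$ has the curvature term $R(z)$.
 The formula $B^i$ with symbol $\o_i$ has the curvature term
 $$
  B^i(R)\;=\;\tfrac12\,q(R)\;+\;\tfrac12\,\pr_\l\circ
  \big(\,q(R)\otimes\id-\id\otimes q(R)\,\big)\ ,
 $$
 where $V_\l$ is regarded as the Cartan summand of $V_{\o_i}\otimes V_{\l-\o_i}$.
\end{Proposition}

\proof
For $\f\in\t$ we have $(\ad e_i)\f=-\ip{\alpha_i}\f e_i$ and $(\ad e_i)^2\f=0$, so
the first claim follows from Theorem \ref{class}. The equivariant maps
$X\mapsto\ip Xz\,\id$ and $X\mapsto\pr_\l\circ(X\otimes\id)$ have the symbols $z$
and $\o_i$. Hence $B^i(R)=\pr_\l\circ(q(R)\otimes\id+R)$. On the tensor product
$q(R)$ acts as $q(R)\otimes\id+2R+\id\otimes q(R)$. Eliminating $R$ gives the
formula.
\qed

\subsection{Formulas Independent of the Weyl Curvature}

We call $F$ {\em Weyl--free} if $F(R)=0$ for all $R\in\K_0(\g)$, or equivalently
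if $F(R)$ depends only on the Ricci tensor of $R$. This condition can be checked
on one Weyl ideal at a time. For a simple ideal $\s$ with highest root $\theta$
let $\ell(\l)=\ip\l{\theta^\vee}$ be the level of $\l$.

\begin{Theorem}[Level Two Criterion]\label{weyl}\hfill\break
 Let $\s\subset\g$ be a simple ideal and let $F\in\W(V_\l,V_\mu)$ be a pure
 curvature formula with $\f_\s\neq0$. Then $F(R)=0$ for all $R\in\s^{(2)}$ if and
 only if
 \begin{itemize}
  \item[(i)] $\ell(\l)\leq2$ and $\ell(\mu)\leq2$, and
  \item[(ii)] $\ip\theta{\f_\s}=0$ in case $\l=\mu$ and $\ell(\l)=2$.
 \end{itemize}
\end{Theorem}

\proof
The map $R\mapsto F(R)$ is equivariant. So it vanishes on $\s^{(2)}$ if and only
if $N:=\hF(f_\theta)f_\theta=f_\theta\hF(f_\theta)$ is zero. Since $f_\theta$ is
central in $\n_-$, both $\hF(f_\theta)$ and $N$ commute with $\n_-$ and are
determined by their values on $v_\l$. As $\s$ is simple and $\f_\s\neq0$, we have
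$\hF(f_\theta)\neq0$. Consequently
$$
 w\;:=\;\hF(f_\theta)\,v_\l\;\neq\;0\ ,\qquad\qquad
 N=0\;\Longleftrightarrow\;f_\theta w=0\ .
$$
Put $k=\ell(\l)$. For the $\mathfrak{sl}_2$--subalgebra of $\theta$ the vector $w$
has weight $k-2$. A non--zero vector killed by $f_\theta$ has non--positive
weight, so $N=0$ forces $k\leq2$.

Assume $k\leq2$. A vector of weight $k-2$ is killed by $f_\theta$ if and only if it
is killed by $e_\theta^{3-k}$. By (\ref{equi}) the map $X\mapsto\hF(X)v_\l$
commutes with $\n_+$. Thus $N=0$ if and only if this map kills
$(\ad e_\theta)^{3-k}f_\theta$, and hence the $\n_+$--module generated by this
element. That module is $Z=(\ad e_\theta)^{3-k}\s$, because $e_\theta$ is central
in $\n_+$ and $f_\theta$ generates $\s$ under $\n_+$. The subspace
$\hF(Z)v_\l\subset V_\mu$ is $\n_+$--invariant, so it is zero or contains
$v_\mu$. By (\ref{equi}) it is zero if and only if $\ip Z\f=0$. We have shown that
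$N=0$ is equivalent to
\begin{equation}\label{affine}
 \ell(\l)\;\leq\;2\qquad\textrm{and}\qquad
 (\ad e_\theta)^{3-\ell(\l)}\,\f_\s\;=\;0\ .
\end{equation}
If $\l=\mu$, then $\f_\s\in\t$. The second condition in (\ref{affine}) is then
automatic for $k\leq1$, and for $k=2$ it says $\ip\theta{\f_\s}=0$.

If $\l\neq\mu$, then $\f_\s$ is a root vector for $\alpha=\l-\mu$. Let
$m=\ip\alpha{\theta^\vee}=k-\ell(\mu)$ and recall that no root of $\s$ is longer
than $\theta$. For $m\geq0$ we get $[e_\theta,\f_\s]=0$, so (\ref{affine}) and (i)
both reduce to $k\leq2$. For $m<0$ we get $[f_\theta,\f_\s]=0$, so $\f_\s$ is a
lowest weight vector of weight $m$. It is killed by $(\ad e_\theta)^{3-k}$ if and
only if $3-k\geq1-m$, that is $\ell(\mu)\leq2$.
\qed

\begin{Corollary}[Weyl--Free Formulas on an Irreducible Bundle]\label{list}
 \hfill\break
 A pure curvature formula on $V_\l$ is Weyl--free if and only if for every Weyl
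 ideal $\s$ one of the following holds, where $\o_i\neq\o_j$ denote fundamental
 weights of $\s$ of level one:
 $$
  \f_\s=0\ ;\qquad\quad
  \l|_\s=\o_i\ ;\qquad\quad
  \l|_\s=\o_i+\o_j\ \textrm{ and }\ \f_\s\in\C(\o_i-\o_j)\ .
 $$
 Each Weyl ideal thus imposes as many independent conditions as $\l|_\s$ has
 non--zero Dynkin labels, and one less if $\l|_\s$ is $\o_i$ or $\o_i+\o_j$.
\end{Corollary}

\proof
Combine Theorem \ref{weyl} with Proposition \ref{fund}. A weight of level one is
fundamental. A weight of level two is either $\o_i+\o_j$ or a multiple of a
single fundamental weight. In the latter case $\f_\s$ is proportional to
$\l|_\s$, and (ii) fails unless $\f_\s=0$.
\qed

Let $\Sigma$ denote spinors, $\Sigma_{3/2}\subset T\otimes\Sigma$ the
Rarita--Schwinger representation and $E$ the standard representation of $\su_n$
or $\sp_n$. The exceptional representations of the Weyl ideals are then:
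$$
 \hbox{\begin{tabular}{|l|l|l|}
  \hline
  $\s$ & $\o_i$ & $\o_i+\o_j$ \\ \hline
  $\so_{2r+1}$, $r\geq2$ & $T$, $\Sigma$ & $\Sigma_{3/2}$ \\
  $\so_{2r}$, $r\geq3$ & $T$, $\Sigma^\pm$ & $\Sigma^\pm_{3/2}$, $\L^{r-1}T$ \\
  $\su_n$ & $\L^pE$, $0<p<n$ & primitive $(p,q)$--forms, $p,q>0$, $p+q<n$ \\
  $\sp_n$ & $\L^a_0E$, $1\leq a\leq n$
   & Cartan summand of $\L^a_0E\otimes\L^b_0E$, $a>b\geq1$ \\
  $\g_2$ & $[7]$ & none \\
  $\spin_7$ & $[7]$, $[8]$ & $[48]$ \\ \hline
 \end{tabular}}
$$
The two ideals of $\so_4$ fall under the row $\su_2$. These are the bundles
familiar from the literature, and the point of the corollary is that there are no
others. In generic holonomy with $n\geq5$, for example, every non--zero pure
curvature formula on an irreducible bundle outside this table involves the Weyl
tensor.

\begin{Remark}[Fusion Rules]\hfill\break\rm
 The conditions of Theorem \ref{class} can also be written
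 $(\ad f_i)^{\l_i+1}\f=0$. Condition (\ref{affine}) is the same condition for the
 additional node of the affine Dynkin diagram at level two. For simple $\g$ its
 solutions are therefore counted by a fusion coefficient of the adjoint
 representation, see \cite{FF} and \cite{UW}. We do not use this fact.
\end{Remark}

\section{Examples}

We write $D_\e$ for the generalized gradient $D^\l_{\l+\e}$. If $T$ is minuscule,
the number $N$ of gradients on $V_\l$ equals the number of $W_\l$--orbits of
weights of $T$, by Corollary \ref{minus}. There is one pure curvature formula for
each pair of distinct opposite orbits.

\pfill
{\it The quaternionic case.} For $\Sp(1)\Sp(n)$ and $T=H\otimes E$ at most one
orbit is its own opposite. So there are $\lfloor N/2\rfloor$ pure curvature
formulas on $\Sym^kH\otimes V_\l$, in accordance with \cite{H06b}. If $\l$ has $s$
non--zero Dynkin labels and $n\geq2$, the formulas involving only the scalar
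curvature form a subspace of dimension exactly $\lfloor N/2\rfloor-s$. The only
exceptions are $\l=\o_a$ and $\l=\o_a+\o_b$ with $a\neq b$, where the dimension is
larger by one.

For $\Sp(n)$ and $T=\C^2\otimes E$ the coefficients are $2\times2$ matrices. The
proof of Corollary \ref{minus} shows that the symbols are the $W_\l$--invariant
functions on the weights of $E$ with values in $\End\C^2$. A symbol is skew if
its trace is odd and its trace free part is even. If $E\otimes V_\l$ has $N'$
summands, this gives $\lfloor N'/2\rfloor+3\lceil N'/2\rceil$ pure curvature
formulas.

\pfill
{\it The $\Spin(9)$--case.} The weights of the $16$--dimensional spinor
representation are $\frac12(s_1,\ldots,s_4)$ with $s_i=\pm1$. An orbit of $W_\l$ is
specified by the number of minus signs in each block of equal non--zero
coordinates of $\l$. Again at most one orbit is its own opposite, and there are
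$\lfloor N/2\rfloor$ pure curvature formulas. The symbols in $\g$ are spanned by
the $s_i$ and those in $\g^\perp\subset\so\,T$ by the products $s_is_js_k$ of three
different signs.

Take $\l=c\,\o_4$ with $c\geq1$. There are five gradients $D_0,\ldots,D_4$, where
$D_m$ belongs to the weight whose last $m$ signs are negative. The function
$\f=\frac12\sum_{i<j<k}s_is_js_k$ takes the values $2,-1,0,1,-2$ on the five
orbits. The sums in (\ref{chain}) are
$$
 \begin{array}{c|ccccc}
  m & 0 & 1 & 2 & 3 & 4 \\ \hline\\[-3mm]
  \textrm{numerator} & 2 & -\frac{c+3}{c+1} & 0 & \frac{c+6}{c+3}
   & -\frac{2(c+6)(c+8)}{(c+5)(c+7)} \\[2mm]
  \textrm{denominator} & 1 & \frac c{c+1} & \frac c{c+3}
   & \frac{c(c+2)}{(c+3)(c+5)} & \frac{c(c+2)}{(c+5)(c+7)}
 \end{array}
$$
Hence for every $\Spin(9)$--connection the operator
$$
 2\,D_0^*D_0\;-\;\frac{c+3}c\,D_1^*D_1\;+\;\frac{(c+5)(c+6)}{c(c+2)}\,D_3^*D_3
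 \;-\;\frac{2(c+6)(c+8)}{c(c+2)}\,D_4^*D_4
$$
has order at most one, and it vanishes if the connection is torsion free.

\pfill
{\it The $\Spin(7)$--case.} On $\L^3_{48}$, of highest weight $\l=\o_1+\o_3$, there
are three pure curvature formulas, two of which are written out in
\cite[Section 7]{SW}. By Corollary \ref{list} a second formula has vanishing
curvature term, besides the one with symbol in $\g^\perp$. As in \cite{SW} let
$\e_1=\frac12(1,1,1)$ and $\e_4=\frac12(1,-1,-1)$. Let
$\f=\frac14(s_1-s_2-s_3+s_1s_2s_3)$, so that $\f_\g=\o_1-\o_3$. This function is
$\pm1$ at $\pm\e_4$ and zero elsewhere. With $\l+\rho=(4,2,1)$ the numerators in
(\ref{chain}) at $-\e_1,\e_4,-\e_4$ are $\frac14,1,-1$ and the denominators are
$\frac7{48},\frac14,\frac7{24}$. The other three numerators vanish. Therefore
$$
 3\,D_{-\e_1}^*D_{-\e_1}\;+\;7\,D_{\e_4}^*D_{\e_4}\;=\;6\,D_{-\e_4}^*D_{-\e_4}
$$
on every manifold with holonomy $\Spin(7)$.

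\section{Bochner Identities in All Holonomies}

It remains to find the pure curvature formulas with $F(R)=0$ for all
$R\in\K(\g)$. Those with $\f_\g=0$ are the Bochner identities of \cite{SW}, and
Theorem \ref{class} lists them. We now determine all others. The space $\K(\g)$
is a sum over the de Rham factors. If $\f$ has a non--zero component in one
factor, then $\l$ and $\mu$ agree on the remaining factors, and the restriction of
$\hF$ to this factor is the identity on the remaining tensor factors of $V_\l$. So
we may assume that $\g$ is an irreducible holonomy algebra.

For $\so_n$ and $\u_n$ we write $\l=\sum\l^j\e_j$ in the standard orthonormal basis
of $\t$. For $\u_n$ let $\l_{p,q}=\e_1+\ldots+\e_p-\e_{n-q+1}-\ldots-\e_n$, where
$p+q\leq n$, be the highest weights of the primitive forms.

\begin{Theorem}[Classification of Bochner Identities]\label{bochner}
 \hfill\break
 Let $\g$ be an irreducible holonomy algebra and let $F\in\W(V_\l,V_\mu)$ be a pure
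 curvature formula with $\f_\g\neq0$. Then $F(R)=0$ for all $R\in\K(\g)$ precisely
 in the following cases.
 \begin{itemize}
  \item[(a)] $\g$ is $\su_n$, $\sp_n$, $\g_2$ or $\spin_7$, and $F$ satisfies the
   conditions of Theorem \ref{weyl}.
  \item[(b)] $\g$ belongs to one of the last two rows of (\ref{ktab}), $F$ is
   Weyl--free, and either $\l\neq\mu$ or $\ip{R_0\f_\g}{\l+2\rho}=0$.
  \item[(c)] $\g=\u_n$, and either $\{\l,\mu\}=\{\l_{p,q},\l_{p+1,q+1}\}$, or
   $\l=\mu=\l_{p,q}$ and $\f_\g$ is a multiple of $\e_{p+1}+\ldots+\e_{n-q}$.
  \item[(d)] $\g=\so_n$ with $n\geq3$, both $V_\l$ and $V_\mu$ are summands of the
   exterior algebra, and up to a constant and the Hodge star $F$ is a component of
   $d\circ d=0$ or $d^*\circ d^*=0$.
 \end{itemize}
\end{Theorem}

\noindent
The formulas in (c) are the primitive components of the K\"ahler identities
$\partial\bar\partial+\bar\partial\partial=0$, its adjoint, and
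$\Delta_\partial=\Delta_{\bar\partial}$.

\pfill
\proof
Case (a) is Theorem \ref{weyl}. For the other cases note that, by Lemma \ref{prv}
with $U=\K(\g)^*$, the curvature term vanishes on $\K(\g)$ if and only if the
linear form $Q(R)=v_\mu^*(F(R)v_\l)$ does. Decompose $X=X_-+X_0+X_+$ along
$\g=\n_-\oplus\t\oplus\n_+$. From $X_+v_\l=0$, $v_\mu^*\circ X_-=0$ and (\ref{equi})
we get
\begin{equation}\label{Q}
 Q(X\otimes X)\;=\;\ip\l{X_0}\,\ip X\f\;+\;\ip{[X,X_-]}\f\ .
\end{equation}

\noindent
{\it Case (b).} The map $F(R_0)$ is equivariant and so vanishes for $\l\neq\mu$. The
endomorphism $R_0$ of $\g$ preserves $\t$ and is a scalar on each simple ideal. So
for $\l=\mu$ the polarization of (\ref{Q}) gives
$Q(R_0)=\ip{R_0\l}\f+\sum_{\alpha>0}\ip{R_0\alpha}\f=\ip{R_0\f_\g}{\l+2\rho}$.

\pfill
{\it Case (c).} Identify $\g$ with $\mathfrak{gl}_n$, let $X_{ij}=x_iy_j$, and put
$z_j=x_jy_j$. If $\f_\g$ is the matrix unit $E_{kl}$, then (\ref{Q}) equals
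$$
 x_ly_k\,\Big(\,\sum_j\l^jz_j\;+\;\sum_{j>k}z_j\;-\;\sum_{j<l}z_j\,\Big)\ .
$$
Suppose $\l\neq\mu$. Then $\f_\g$ is a multiple of $E_{kl}$ with $k\neq l$, and
$\mu=\l-\e_k+\e_l$. The polynomial vanishes if and only if
$\l=\sum_{j<l}\e_j-\sum_{j>k}\e_j$. For $l<k$ this means
$(\l,\mu)=(\l_{l-1,n-k},\l_{l,n-k+1})$, and for $l>k$ it means
$(\l,\mu)=(\l_{k,n-l+1},\l_{k-1,n-l})$.

Suppose $\l=\mu$ and $\f_\g=\sum h_lE_{ll}$. Comparing coefficients of the monomials
$z_lz_j$ we see that $Q$ vanishes if and only if
$$
 h_l\,\l^l=0\quad\textrm{for all }l,\qquad\qquad
 h_l\,(\l^j+1)+h_j\,(\l^l-1)=0\quad\textrm{for all }l<j\ .
$$
Choose $l$ with $h_l\neq0$. Then $\l^l=0$. If $\l^j\neq0$, then $h_j=0$, and
$\l^j=1$ for $j<l$ while $\l^j=-1$ for $j>l$. If $\l^j=0$, then $h_j=h_l$. This is
the solution stated in (c), and conversely it satisfies all equations.

\pfill
{\it Case (d).} The condition is $\hF(X)X=0$ for all $X=a\wedge b$. It is preserved
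on passing to the adjoint formula, which interchanges $\l$ and $\mu$. The formula
$d\circ d$ has $\hF(X)=X\wedge\cdot$ up to a constant. It satisfies the condition,
because $X\o$ lies in the ideal generated by $a$ and $b$ for every form $\o$. Its
components are non--zero, since $\L^2T\wedge\L^pT=\L^{p+2}T$.

Conversely assume the condition and put $r=\lfloor n/2\rfloor$. Theorem \ref{weyl}
applies to every simple ideal $\s$ with $\f_\s\neq0$, since
$\s^{(2)}\subset\K(\so_n)$ for all $n\geq3$. The elements $\e_j\in\t$ are of the
form $a\wedge b$, so $\hF(\e_j)\e_j=0$. If the coordinates of $\l$ were not
integers, every $\e_j$ would act invertibly on $V_\l$. Then $\hF$ would vanish on
$\t$ and hence on $\g$. So $\l$ and $\mu$ have integer coordinates.

Let $\l=\mu$. Equation (\ref{Q}) for $X=\e_j$ gives $\l^j\ip\f{\e_j}=0$ for all $j$.
By Proposition \ref{fund} the symbol $\f$ is orthogonal to all roots orthogonal to
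$\l$. If $n$ is odd, or if $\l$ has at least two zero coordinates, the span of these
roots contains all $\e_j$ with $\l^j=0$, and we would get $\f=0$. Hence $n=2r$,
$\l^r=0\neq\l^{r-1}$ and $\f\in\C\e_r$. Theorem \ref{weyl} now forces
$\l=\e_1+\ldots+\e_{r-1}$, by (i) if $r\geq3$ and by (i) and (ii) if $r=2$. Thus $F$
is unique up to scale, and it is $*\,d\circ d$ on $(r-1)$--forms.

Let $\l\neq\mu$. Then $\l-\mu$ is a root and $F$ is unique up to scale, so we only
have to identify the pair $\{V_\l,V_\mu\}$. Suppose first $n\neq4$. By the level
bound each of $V_\l$, $V_\mu$ is a summand of the exterior algebra or, for $n\geq5$,
equal to $\Sym^2_0T$. There are three possibilities.
\begin{itemize}
 \item $n$ is odd and $\l-\mu=\pm\e_j$ with $j<r$. Then $[e_r,\f]\neq0$, so Theorem
  \ref{class} requires $\mu^r\geq1$. As $\l^r=\mu^r$, the level bound gives
  $\l=\mu=\e_1+\ldots+\e_r$, a contradiction.
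 \item $n$ is odd and $\l-\mu=\pm\e_r$. The pair consists of $\L^{r-1}T$ and
  $\L^rT\cong\L^{r+1}T$, so it comes from $d\circ d$.
 \item $\l-\mu=\pm\e_i\pm\e_j$. The pair consists of $\L^pT$ and a summand of
  $\L^{p+2}T$, or of $\L^2T$ and $\Sym^2_0T$. In the latter case we may assume
  $V_\l=\L^2T$, and $\hF(X)\o$ is the trace free part of
  $(X\otimes\id-\id\otimes X)\o$. For $X=\e_1$ and $\o=v_\l$ we have $X\o=\o$ and
  $\hF(X)\o\neq0$, so this pair is excluded.
\end{itemize}
Finally let $n=4$, so that $\g=\s_+\oplus\s_-$, with say $\f\in\s_+$. The levels of
$\l$ and $\mu$ for $\s_+$ are $0$ and $2$, and we may assume that $\s_+$ acts
trivially on $V_\l$. Then $V_\mu=\s_+\otimes V_\l$ and $\hF(X)v=X^+\otimes v$, where
$X^\pm$ are the components of $X$ in $\s_\pm$. The equation $\hF(\e_1)\e_1=0$ says
that $\e_1^-\neq0$ acts trivially on $V_\l$. So $V_\l$ is trivial, and $F$ is a
component of $d\circ d$ on functions.
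\qed

\end{document}
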